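\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{siegel}{Siegel's Theorem}
\newtheorem*{morton}{Morton's Theorem}
\newtheorem*{cheb}{Chebotarev Density Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Distinguishing polynomials modulo almost all primes]{Dynamically distinguishing unicritical polynomials modulo almost all primes}
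\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reducing an integer polynomial modulo a prime $p$ produces a self-map of $\F_p$. A set of polynomials is dynamically distinguishable mod $p$ when no two of the resulting dynamical systems are isomorphic. Bridy and Garton showed that for each $k\geq2$ and $\epsilon>0$ there exist sets $\M\subseteq\Z$, of any finite size, such that $\{x^k+m\mid m\in\M\}$ is dynamically distinguishable for a proportion at least $1-\epsilon$ of the primes. For even $k$, we prove that every finite set $\M$ works, for a set of primes of density one. For odd $k$, we prove the same among the primes with $\gcd(k,p-1)>1$, under the necessary condition that the elements of $\M$ have distinct absolute values. We also show that only finitely many pairs with distinct absolute values fail to reach the proportion $1-\epsilon$ among all primes. Both proofs rest on a theorem about perfect powers of the form $F(x)G(y)$.
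\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A set $S$ together with a map $f\colon S\to S$ is called a \emph{discrete dynamical system}. Its isomorphism class is recorded by its \emph{functional graph}, which has vertex set $S$ and an arrow from each $s$ to $f(s)$. Throughout this paper we fix an integer $k\geq2$, put $f_a=x^k+a$, and write $\Gamma_{a,p}$ for the functional graph of $f_a$ on $\F_p$, where $a\in\Z$ and $p$ is prime.

How much does $\Gamma_{a,p}$ remember about $a$? Konyagin, Luca, Mans, Mathieson, Sha, and Shparlinski~\cite{Ketal} showed that for $k=2$ these graphs fall into at least $p^{1/4+o(1)}$ isomorphism classes, and suggested that there are $p$ classes unless $p\in\{2,17\}$. Bridy and Garton~\cite{BG17} instead fixed the polynomials and varied the prime. Following them, we call $\{f_m\mid m\in\M\}$ \emph{dynamically distinguishable} mod $p$ if the graphs $\Gamma_{m,p}$, for $m\in\M$, are pairwise non-isomorphic. We write
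\begin{itemize}
\item $\mathcal D(\M)$ for the set of primes for which this happens,
\item $\mathcal I(a,b)$ for the set of primes with $\Gamma_{a,p}\simeq\Gamma_{b,p}$, and
\item $\delta$, $\overline\delta$, $\underline\delta$ for the natural, upper, and lower density of a set of primes.
\end{itemize}
Theorem~1.1 of~\cite{BG17} says that for any $\epsilon>0$ and $M\geq1$, infinitely many sets $\M\subseteq\Z$ of size $M$ satisfy $\underline\delta(\mathcal D(\M))>1-\epsilon$. These sets come from Hilbert's irreducibility theorem and depend on $\epsilon$, so the theorem gives density one for no set with $M\geq 2$. The sequel~\cite{BG20} determines the distribution of the number of $n$-cycles in $\Gamma_{a,p}$, for $a$ outside a thin set depending on $n$. We know of no earlier strengthening of the distinguishing theorem itself.

There is one obvious obstruction. If $k$ is odd, then $x\mapsto-x$ conjugates $f_a$ to $f_{-a}$, so $\mathcal I(a,-a)$ contains every prime. We therefore call $\M\subseteq\Z$ \emph{admissible} if $a^{k-1}\neq b^{k-1}$ for all distinct $a,b\in\M$. When $k$ is even, every set is admissible. In Section~\ref{density}, we prove the following two theorems.

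\begin{theorem}\label{main}
Let $k\geq2$, and let $\M\subseteq\Z$ be any finite admissible set. Then the primes $p\notin\mathcal D(\M)$ with $\gcd(k,p-1)>1$ have density zero. In particular, if $k$ is even, then
\[
\delta\bigl(\mathcal D(\M)\bigr)=1\qquad\text{for every finite set }\M\subseteq\Z.
\]
\end{theorem}

\begin{theorem}\label{odd}
Let $k\geq2$ and $\epsilon>0$. Only finitely many pairs $(a,b)\in\Z^2$ satisfy
\[
a^{k-1}\neq b^{k-1}\qquad\text{and}\qquad\overline\delta\bigl(\mathcal I(a,b)\bigr)\geq\epsilon.
\]
Consequently, for each $M\geq1$ there is a number $B=B(k,M,\epsilon)$ such that $\underline\delta(\mathcal D(\M))>1-\epsilon$ for every admissible set $\M$ of size $M$ having at most one element in $[-B,B]$.
\end{theorem}

For even $k$, and so in the motivating case $k=2$, Theorem~\ref{main} is optimal both in the sets allowed and in the density. For every $k$, it shows that $\mathcal I(a,b)$ has density one only if $f_a$ and $f_b$ are linearly conjugate. The primes it omits are those for which $f_a$ permutes $\F_p$. For odd $k$ these have positive density, and Theorem~\ref{odd} accounts for them. We expect that $\delta(\mathcal D(\M))=1$ for all finite admissible sets when $k$ is odd as well, but we do not prove this; see Remark~\ref{open}.

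The proof in~\cite{BG17} compares short cycles. For Theorem~\ref{main} we compare instead the vertices near the orbit of $0$, an invariant that Konyagin et al.\ used for their lower bound with $p$ fixed. The next example shows how it behaves when $p$ varies.

\begin{example}\label{example}
Let $k=2$, $a=1$, $b=2$, and let $p$ be large. The only vertex of in-degree one in $\Gamma_{1,p}$ is $1$, and the only one in $\Gamma_{2,p}$ is $2$. Hence an isomorphism carries the orbit $a_n=1,2,5,26,\dots$ to the orbit $b_n=2,6,38,1446,\dots$, and then it carries $-a_n$ to $-b_n$. These two vertices have preimages exactly when $-a_n-1$ and $-b_n-2$, respectively, are squares mod $p$. So if $p\in\mathcal I(1,2)$, then each product $(a_n+1)(b_n+2)$ is a square mod $p$. The first four products have squarefree parts $2$, $6$, $15$, $1086$, which are independent modulo squares. Thus $\overline\delta(\mathcal I(1,2))\leq\frac1{16}$, where \cite[Example~1.2]{BG17} gives $\frac12$.
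\end{example}

To reach density zero in this example, we must show that the products span an infinite group modulo squares. This is a question about integral points on surfaces, which Siegel's theorem on curves does not answer by itself. (Over function fields, stronger independence results for iterated preimages are proved in~\cite[Theorem~1.4]{BDGHT}.)

We use the following notation. Number fields are subfields of $\Qb\subseteq\C$. For a number field $L$, we write $\OL$ for its ring of integers, $L^{\times d}$ for the group of $d$th powers in $L^\times$, and $\G_L$ for $\Gal(\Qb/L)$. The Haar probability measure on $\G_\Q$ is $\vol$, and $\mu_d$ is the group of $d$th roots of unity. For nonzero $P\in\Q[x]$, we let $\Gal(P/L)$ be its Galois group over $L$, and $\fix(\sigma,P)$ the number of distinct roots of $P$ fixed by $\sigma\in\G_\Q$. Finally, $f_a^n$ is the $n$th iterate of $f_a$.

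The argument has four parts.
\begin{itemize}
\item In Section~\ref{powers}, we prove Theorem~\ref{rigidity}. It says that if infinitely many suitable products $F_i(x)G_i(y)^{e_i}$ are $d$th powers along a sequence of large integer pairs, then almost all of the ratios $F_i(x)/G_i(y)$ are constant along a subsequence.
\item In Section~\ref{kummer}, we apply this with $x$ and $y$ running through two critical orbits, which extends Example~\ref{example} to all admissible pairs.
\item In Section~\ref{dynatomic}, we apply it with $x$ and $y$ equal to the parameters themselves. Together with Morton's description of dynatomic Galois groups, this replaces the use of Hilbert's theorem in~\cite{BG17}.
\item In Section~\ref{density}, we pass from Galois groups to primes.
\end{itemize}

\section{Perfect powers among products of polynomial values}\label{powers}

In this section, $L$ is a number field, $d\geq2$ is an integer, and $(x_j,y_j)_{j\geq1}$ is a sequence in $\Z^2$ with $|x_j|\to\infty$ and $|y_j|\to\infty$. Nothing is assumed about the relative sizes of $x_j$ and $y_j$. We state the main result now and prove it at the end of the section.

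\begin{theorem}\label{rigidity}
For $i\geq1$, let $F_i,G_i\in L[T]$ be monic squarefree polynomials of the same degree $n_i$, a positive multiple of $d$, and let $e_i$ be a positive integer. Suppose that the $F_i$ are pairwise coprime, that the $G_i$ are pairwise coprime, and that for each $i$,
\[
F_i(x_j)\,G_i(y_j)^{e_i}\in L^{\times d}\qquad\text{for all sufficiently large }j.
\]
Then there are an infinite set $J$ of indices, an integer $i_0$, and constants $\lambda_i\in L^\times$ such that
\[
F_i(x_j)=\lambda_i\,G_i(y_j)\qquad\text{for all }i\geq i_0\text{ and }j\in J.
\]
\end{theorem}

The first task is to place infinitely many of the pairs on a curve. We use a two-variable form of Runge's method~\cite{Runge}. When $\log|x_j|$ and $\log|y_j|$ are comparable, the argument is close in spirit to that of Garcia-Fritz and Pasten~\cite{GP}. When they are not, we add the Wronskian argument that originates with Thue~\cite{Thue}.

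\begin{proposition}\label{runge}
For $i\geq1$, let $U_i,V_i\in L[T]$ have constant term $1$, and put $H_i=U_i(z)V_i(w)$. Suppose that no quotient $H_i/H_{i'}$ with $i\neq i'$ is a $d$th power in $\Qb(z,w)$, and that for each $i$ we have $H_i(1/x_j,1/y_j)\in L^{\times d}$ for all sufficiently large $j$. Then some nonzero $R\in\Z[z,w]$ vanishes at $(1/x_j,1/y_j)$ for infinitely many $j$.
\end{proposition}

\begin{proof}
The statement is symmetric in the two variables, so after passing to a subsequence we may assume that $2\leq|x_j|\leq|y_j|$. Let $h_i\in L[[z,w]]$ be the $d$th root of $H_i$ with constant term $1$. By Kummer theory, the $h_i$ are linearly independent over $\Qb(z,w)$. For each embedding $\tau\colon L\to\C$, the same is true of the conjugate series $h_i^\tau$, each of which converges near the origin.

For large $j$, choose $\eta_{ij}\in L^\times$ with $\eta_{ij}^d=H_i(1/x_j,1/y_j)$. Then $\tau(\eta_{ij})/h_i^\tau(1/x_j,1/y_j)\in\mu_d$. Put $D=[L:\Q]$ and $s=392D$. Among the first $sd^D$ indices $i$, there are $s$ for which these $D$-tuples of roots of unity agree. Passing to a subsequence and renumbering, we obtain $\omega_\tau\in\mu_d$ such that
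\begin{equation}\label{branch}
\tau(\eta_{ij})=\omega_\tau\,h_i^\tau(1/x_j,1/y_j)\qquad\text{for all }i\leq s\text{, all }j\text{, and all }\tau.
\end{equation}
From now on $i\leq s$. Fix an integer $Q\geq1$ with $QU_i,QV_i\in\OL[T]$ for all $i$. Fix $\rho\in(0,1)$ such that every $h_i^\tau$ is holomorphic near the polydisc $|z|,|w|\leq\rho$, and put
\[
\kappa=1+\sum_{i=1}^s(\deg U_i+\deg V_i)\geq2.
\]
We take $j$ large and write $x,y,\eta_i$ for $x_j,y_j,\eta_{ij}$. Let $m$ be the least integer with $|x|^m\geq|y|^\kappa$, so that
\begin{equation}\label{balance}
m\geq\kappa\qquad\text{and}\qquad|x|^{m/2}\leq|y|^\kappa\leq|x|^m.
\end{equation}
The constants $C_1,C_2,\ldots$ below are independent of $j$ and $m$.

\smallskip
\emph{Step 1: an auxiliary series.} We seek $A_1,\dots,A_s\in\Z[z,w]$, not all zero, with $\deg_zA_i<m$ and $\deg_wA_i<\kappa$, such that
\[
\Theta=\sum_{i=1}^sA_ih_i
\]
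contains no monomial $z^uw^v$ with both $u<14m$ and $v<14\kappa$. Since $d^{2\nu}\binom{1/d}{\nu}\in\Z$ for all $\nu\geq0$, the coefficient of $z^uw^v$ in $h_i$ lies in $(d^2Q)^{-u-v}\OL$. Its conjugates are $O(\rho^{-u-v})$. In an integral basis of $L$, our requirement therefore becomes $196Dm\kappa$ homogeneous linear equations with integer coefficients of absolute value at most $C_1^m$. There are $sm\kappa$ unknowns, which is twice the number of equations. By Siegel's lemma \cite[Lemma~2.9.1]{BomGub}, there is a nonzero integer solution bounded by $sm\kappa C_1^m\leq C_2^m$. We fix one such solution for each $m$.

\smallskip
\emph{Step 2: each $\Theta^\tau(z,1/y)$ vanishes at $z=1/x$ to order greater than $m/\kappa$.} Define $\gamma_u\in L$ by
\[
\sum_{u\geq0}\gamma_ut^u=\sum_{i=1}^sA_i\Bigl(\frac1x+t,\frac1y\Bigr)\,\eta_i\left(\frac{U_i(1/x+t)}{U_i(1/x)}\right)^{1/d},
\]
where the $d$th roots have constant term $1$. By \eqref{branch},
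\begin{equation}\label{taylor}
\sum_{u\geq0}\tau(\gamma_u)t^u=\omega_\tau\,\Theta^\tau(1/x+t,1/y).
\end{equation}
Let $0\leq u\leq m/\kappa$. We must show that $\gamma_u=0$.

We first find a denominator. Put $\beta_i=Qx^{\deg U_i}U_i(1/x)$ and $\beta=d^2\beta_1\cdots\beta_s$. These are nonzero elements of $\OL$, and $|\tau(\beta)|\leq|x|^\kappa$ for large $j$. The quotient $U_i(1/x+t)/U_i(1/x)$ lies in $1+\beta_i^{-1}t\,\OL[t]$, so the coefficient of $t^\nu$ in its $d$th root lies in $\beta^{-\nu}\OL$. Moreover, $x^my^\kappa A_i(1/x+t,1/y)\in\Z[t]$, and $Q(xy)^\kappa\eta_i$ is integral because its $d$th power is. Hence
\[
\xi=Qx^{m+\kappa}y^{2\kappa}\beta^u\gamma_u\in\OL,
\]
and \eqref{balance} gives $|\tau(\xi)|\leq Q|x|^{5m}|\tau(\gamma_u)|$.

Next we bound $\tau(\gamma_u)$. We have $|\Theta^\tau|\leq C_3^m$ on the polydisc of radius $\rho$. Cauchy's estimates, Step~1, and \eqref{balance} show that when $|z|\leq2/|x|\leq\rho/2$,
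\[
|\Theta^\tau(z,1/y)|\leq4C_3^m\left(\Bigl(\frac2{\rho|x|}\Bigr)^{14m}+\Bigl(\frac1{\rho|y|}\Bigr)^{14\kappa}\right)\leq C_4^m|x|^{-7m}.
\]
Applying Cauchy's estimate to \eqref{taylor} on the circle $|t|=1/|x|$, we get $|\tau(\gamma_u)|\leq C_4^m|x|^{u-7m}\leq C_4^m|x|^{-6m}$. Thus $|\tau(\xi)|\leq Q(C_4/|x|)^m<1$ for every $\tau$ once $j$ is large. As $\xi$ is an algebraic integer, it is zero, and so is $\gamma_u$.

\smallskip
\emph{Step 3: taking a norm.} Put
\[
R=\prod_\tau\ \prod_{(\zeta_1,\dots,\zeta_s)\in\mu_d^s}\ \sum_{i=1}^s\zeta_i\,QA_ih_i^\tau.
\]
The form $\prod_{\zeta}\sum_i\zeta_iY_i$ lies in $\Z[Y_1^d,\dots,Y_s^d]$, and $(QA_ih_i)^d=Q^dA_i^dH_i\in\OL[z,w]$. It follows that $R\in\Z[z,w]$, that $\deg_zR\leq C_5m$ and $\deg_wR\leq C_5$, and that the coefficients of $R$ are at most $C_5^m$ in absolute value. The linear independence of the $h_i^\tau$ shows that $R\neq0$. Every factor is holomorphic on the polydisc and one of them is $Q\Theta^\tau$, so $R(z,1/y)$ vanishes at $z=1/x$ to order greater than $m/\kappa$.

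The polynomial $R$ depends only on $m$. If $m$ takes some value for infinitely many $j$, we are done. It remains to rule out the possibility that $m\to\infty$.

\smallskip
\emph{Step 4: a Wronskian.} Suppose that $m\to\infty$. For large $j$, we have $|y|\geq|x|^{m/(2\kappa)}>C_5^m$. A nonzero integer polynomial with the root $1/y$ has leading coefficient divisible by $y$. Applying this to the coefficients of $R$ as a polynomial in $z$, we see that $R(z,1/y)$ is not identically zero.

Write $R=\sum_vR_v(z)w^v$. From among the $R_v$, choose a basis of their $\Q$-span, say with $r\leq C_5+1$ elements, and let $\Omega\in\Z[z]$ be its Wronskian. Then $\Omega\neq0$, and its coefficients are at most $C_6^m$ in absolute value. Up to a nonzero constant, $\Omega$ is also the Wronskian of a basis containing $R(z,1/y)$. So $\Omega$ vanishes at $1/x$ to some order $\nu\geq m/\kappa-r$, and $\nu\geq m/(2\kappa)$ for large $j$. By Gauss's lemma, $(xz-1)^\nu$ divides $\Omega$ in $\Z[z]$. Comparing leading coefficients gives $|x|^{m/(2\kappa)}\leq C_6^m$, which contradicts $|x_j|\to\infty$.
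\end{proof}

Once the pairs lie on a curve, we can use Siegel's theorem on integral points; see~\cite[Chapter~7]{Serre}.

\begin{siegel}
Let $X$ be a smooth projective geometrically irreducible curve over a number field $L$, and let $x\in L(X)$ be nonconstant. If $x(P)\in\Z$ for infinitely many $P\in X(L)$, then $X$ has genus zero and $x$ has at most two poles in $X(\Qb)$.
\end{siegel}

\begin{lemma}\label{three}
Let $X$ and $x$ be as above, and let $P_1,P_2,\ldots\in X(L)$ be distinct points with $x(P_j)\in\Z$. Let $\mathcal H\subseteq L(X)^\times$, and suppose that each $h\in\mathcal H$ satisfies $h(P_j)\in L^{\times d}$ for all sufficiently large $j$. Then there are at most three points of $X(\Qb)$ at which some $h\in\mathcal H$ has order not divisible by $d$.
\end{lemma}

\begin{proof}
Suppose that there are four such points, with corresponding functions $h_1,\dots,h_4\in\mathcal H$. Let $Y\to X$ be the cover with function field $\Qb(X)(h_1^{1/d},\dots,h_4^{1/d})$. It is Galois, say of degree $n$, and is branched over the four points. The Riemann--Hurwitz formula gives $2g(Y)-2\geq-2n+4\cdot\frac n2=0$.

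The cover and the functions $h_i^{1/d}$ are defined over some number field $L'\supseteq L(\mu_d)$. With finitely many exceptions, a point of $Y$ is determined by its image in $X$ and the values of the $h_i^{1/d}$. So for large $j$, the points above $P_j$ are $L'$-rational. Siegel's Theorem now gives $g(Y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Put $U_i(z)=z^{n_i}F_i(1/z)$ and $V_i(w)=\bigl(w^{n_i}G_i(1/w)\bigr)^{e_i}$. Being squarefree of degree at least two, $F_i$ has a nonzero root $\alpha$. For $i'\neq i$, the quotient $H_i/H_{i'}$ has a simple zero along $z=1/\alpha$, so it is not a $d$th power. Since $d\mid n_i$, Proposition~\ref{runge} applies. Hence infinitely many of the points $(x_j,y_j)$ lie on an irreducible plane curve over $\Q$. Having infinitely many rational points, this curve is geometrically irreducible. Let $X$ be its smooth projective model, with coordinate functions $x$ and $y$; both are nonconstant. There are an infinite set $J$ and distinct points $P_j\in X(\Q)$, for $j\in J$, with $x(P_j)=x_j$ and $y(P_j)=y_j$.

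By Lemma~\ref{three}, there is a finite set $S\subseteq X(\Qb)$ outside which all the functions $F_i(x)G_i(y)^{e_i}$ have order divisible by $d$. Enlarge $S$ to contain the poles and ramification points of $x$ and $y$. By the coprimality hypotheses, there is an $i_0$ such that for $i\geq i_0$, neither $F_i(x)$ nor $G_i(y)$ vanishes at a point of $S$. Fix such an $i$. All zeros of $F_i(x)$ and of $G_i(y)$ are then simple. The function $F_i(x)$ has a zero, and at each of its zeros the divisibility condition forces $G_i(y)$ to vanish and $e_i\equiv-1\pmod d$. Given this congruence, the same condition forces $F_i(x)$ to vanish at each zero of $G_i(y)$.

Thus $\varphi=F_i(x)/G_i(y)$ has no zeros or poles away from the poles of $x$ and $y$, so $\varphi$ and $1/\varphi$ are integral over $L[x,y]$. Consequently there is an integer $q\geq1$ such that $q\varphi(P_j)$ and $q/\varphi(P_j)$ lie in $\OL$ for all $j\in J$. Each conjugate of $\varphi(P_j)$ is asymptotic to $(x_j/y_j)^{n_i}$. If $|x_j|\leq|y_j|$ for infinitely many $j\in J$, then for these $j$ the numbers $q\varphi(P_j)\in\OL$ have bounded conjugates, so they lie in a finite set. Otherwise the same reasoning applies to $q/\varphi(P_j)$. In both cases $\varphi$ takes some value infinitely often, so it is a constant $\lambda_i\in L^\times$.
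\end{proof}

\section{Kummer characters along critical orbits}\label{kummer}

For $a,b\in\Z$ and $n\geq0$, write $a_n=f_a^n(0)$ and $b_n=f_b^n(0)$. We call $\{a_n\mid n\geq0\}$ the \emph{critical orbit} of $f_a$. If it is infinite, then the $a_n$ are distinct integers, so $|a_n|\to\infty$. We begin with two elementary facts.

\begin{lemma}\label{orbits}
Let $a\in\Z$.
\begin{enumerate}
\item The critical orbit of $f_a$ is finite only when $a=0$, when $a=-1$ and $k$ is even, or when $a=-2$ and $k=2$. It then has one, two, or three elements, respectively.
\item Suppose that the critical orbit is infinite. Then $a_n\notin\mu_ka$ for $n\geq2$. Moreover, for any $\zeta_1,\zeta_2,\ldots\in\mu_k\setminus\{1\}$, the polynomials $f_a^i-\zeta_ia$, for $i\geq1$, are squarefree and pairwise coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
The three listed orbits are $\{0\}$, $\{0,-1\}$, and $\{0,-2,2\}$. If $a>0$, or if $a<0$ and $k$ is odd, then $(a_n)$ is strictly monotone. In the remaining cases, $k$ is even and $a_2=|a|^k-|a|>|a|$, and $f_a(t)\geq t^2-t+1>t$ for every integer $t>|a|$. This proves (1).

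For (2), note that $f_a(\zeta a)=a_2$ for all $\zeta\in\mu_k$. So $a_n=\zeta a$ implies $a_{n+1}=a_2$, whence $n=1$ and $\zeta=1$. The critical values of $f_a^i$ are $a_1,\dots,a_i$, so $f_a^i-\zeta_ia$ is squarefree. If $t$ were a common root of the polynomials with indices $i<i'$, then $f_a^{i+1}(t)=a_2=f_a^{i'+1}(t)$, and $a_2$ would be periodic.
\end{proof}

The vertices of $\Gamma_{a,p}$ that reach $a_{n+1}$ in two steps are the roots in $\F_p$ of
\[
\Psi_{a,n}(x)=f_a^2(x)-a_{n+1}\in\Z[x].
\]
The next theorem says that these polynomials almost always tell $a$ from $b$.

\begin{theorem}\label{null}
Suppose that $a^{k-1}\neq b^{k-1}$ and that $f_a$ and $f_b$ have infinite critical orbits. Let $d>1$ divide $k$. Let $E$ be the set of $\sigma\in\G_\Q$ whose group of fixed points in $\mu_k$ is $\mu_d$ and which satisfy
\[
\fix(\sigma,\Psi_{a,n})=\fix(\sigma,\Psi_{b,n})\qquad\text{for all }n\geq2.
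\]
Then $\vol(E)=0$.
\end{theorem}

\begin{proof}
For $\theta\in\Q(\mu_d)^\times$, let $\chi_\theta\colon\G_{\Q(\mu_d)}\to\mu_d$ be the Kummer character $\sigma\mapsto\sigma(\theta^{1/d})/\theta^{1/d}$. Suppose that the fixed points of $\sigma$ in $\mu_k$ form the group $\mu_d$, and that $t^k=\theta$. The endomorphism $\zeta\mapsto\zeta/\sigma(\zeta)$ of $\mu_k$ has kernel $\mu_d$ and image $\mu_{k/d}$. So $\sigma$ fixes exactly $d$ of the $k$th roots of $\theta$ if $\sigma(t)/t\in\mu_{k/d}$, that is, if $\chi_\theta(\sigma)=1$. Otherwise it fixes none.

The $\sigma$-fixed roots of $\Psi_{a,n}$ are the $\sigma$-fixed solutions of the equations $t^k=\zeta a_n-a$ with $\zeta\in\mu_d$. By Lemma~\ref{orbits}, the right sides are nonzero for $n\geq2$. Therefore
\begin{equation}\label{count}
\fix(\sigma,\Psi_{a,n})-\fix(\sigma,\Psi_{b,n})=\sum_{\zeta\in\mu_d}\sum_{e=0}^{d-1}\bigl(\chi_{\zeta a_n-a}(\sigma)^e-\chi_{\zeta b_n-b}(\sigma)^e\bigr).
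\end{equation}

Assume that $\vol(E)>0$. Since $E$ is closed, $\vol(E\G_L)$ decreases to $\vol(E)$ as the Galois number field $L$ grows. Hence there are a Galois number field $L\supseteq\Q(\mu_{k^2})$ and an element $\sigma_0\in E$ such that $E$ occupies a proportion greater than $1-d^{-2d}$ of $\sigma_0\G_L$. For a fixed $n\geq2$, the right side of \eqref{count} is constant on the cosets of an open subgroup of index at most $d^{2d}$ in $\G_L$. Every such coset in $\sigma_0\G_L$ meets $E$. So \eqref{count} vanishes on all of $\sigma_0\G_L$, for every $n\geq2$.

As $\mu_d\subseteq L^{\times d}$, the characters $\chi_{\zeta a_n-a}$ and $\chi_{a_n-\zeta^{-1}a}$ agree on $\G_L$, and likewise for $b$. We have thus found a linear relation, with every coefficient nonzero, among the $2d^2$ characters
\[
\chi_{a_n-\zeta a}^e,\quad\chi_{b_n-\zeta b}^e\qquad(\zeta\in\mu_d,\ 0\leq e<d)
\]
of $\G_L$. Fix $\zeta_0\in\mu_d\setminus\{1\}$. Distinct characters are linearly independent, so $\chi_{a_n-\zeta_0a}$ must occur a second time in this list. By Kummer theory, for each $n\geq2$ there is a pair $(\zeta,e)$ for which one of the following holds:
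\begin{enumerate}
\item[(A)] $(a_n-\zeta_0a)(a_n-\zeta a)^{d-e}\in L^{\times d}$ and $(\zeta,e)\neq(\zeta_0,1)$;
\item[(B)] $(a_n-\zeta_0a)(b_n-\zeta b)^{d-e}\in L^{\times d}$ and $\zeta\neq1$.
\end{enumerate}
We may exclude $\zeta=1$ from (B) because $b_n-b=b_{n-1}^k$ is a $d$th power, so that this case implies (A) with $e=0$.

If $(\zeta,e)\neq(\zeta_0,1)$, then the polynomial $(f_a^2-\zeta_0a)(f_a^2-\zeta a)^{d-e}$ has order not divisible by $d$ at each of the $k^2\geq4$ roots of $f_a^2-\zeta_0a$. Applying Lemma~\ref{three} to $\mathbb P^1$ and the points $a_{n-2}$, we see that (A) holds for only finitely many $n$.

For each large $n$, then, we can choose a pair $(\zeta,e)$ satisfying (B). By a diagonal argument, there are integers $\nu_1<\nu_2<\cdots$ and pairs $(\zeta_i,e_i')$ such that for each $i\geq1$, the pair chosen for $n=\nu_j+i$ is $(\zeta_i,e_i')$ for all large $j$. By Lemma~\ref{orbits}, we may apply Theorem~\ref{rigidity} with
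\[
(x_j,y_j)=(a_{\nu_j},b_{\nu_j}),\qquad F_i=f_a^i-\zeta_0a,\qquad G_i=f_b^i-\zeta_ib,\qquad e_i=d-e_i'.
\]
We obtain linear polynomials $\ell_i(T)=\lambda_iT+c_i$, with $\lambda_i\neq0$, such that $f_a^i(x_j)=\ell_i(f_b^i(y_j))$ for all $i\geq i_0$ and $j\in J$. Comparing the indices $i$ and $i+1$ shows that
\[
(\lambda_iT+c_i)^k+a=\lambda_{i+1}(T^k+b)+c_{i+1}
\]
at the infinitely many values $T=f_b^i(y_j)$, and hence identically. The coefficient of $T^{k-1}$ gives $c_i=0$ for all $i\geq i_0$. The remaining coefficients give $\lambda_{i+1}=\lambda_i^k$ and $\lambda_{i+1}=a/b$ for all $i\geq i_0$. Thus $(a/b)^k=a/b\neq0$, contrary to $a^{k-1}\neq b^{k-1}$.
\end{proof}

\section{Galois groups of specialized dynatomic polynomials}\label{dynatomic}

When $\gcd(k,p-1)=1$, the graph $\Gamma_{a,p}$ is a union of cycles and the critical orbit cannot be located in it. For these primes we count short cycles, as in~\cite{BG17}. We first recall what we need about dynatomic polynomials; see \cite[Section~4.1]{Silverman} for background.

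Let $c$ be an indeterminate. The \emph{dynatomic polynomials} $\Phi_{c,n}\in\Z[c][x]$ are determined by $f_c^n(x)-x=\prod_{m\mid n}\Phi_{c,m}(x)$. The degree of $\Phi_{c,n}$ is $nr_n$, where $r_n\sim k^n/n$. For $a\in\Z$, the derivative of the monic polynomial $f_a^n(x)-x$ is congruent to $-1$ modulo every prime factor of $k$. So this polynomial is separable, and the roots of $\Phi_{a,n}$ are exactly the points of period $n$ of $f_a$. They form $r_n$ cycles.

The permutations of these points that commute with $f_a$ form the wreath product
\[
W_n=(\Z/n\Z)^{r_n}\rtimes S_{r_n},
\]
whose quotient $S_{r_n}$ records the action on the set of $n$-cycles. For a finite set $I$ of positive integers, put $\Phi_{c,I}=\prod_{n\in I}\Phi_{c,n}$ and $W_I=\prod_{n\in I}W_n$. Let $\Sigma_{a,I}$ be the splitting field of $\Phi_{a,I}$ over $\Q$. The following result combines Theorems~B, D, and~9 of~\cite{Morton}; see also \cite[Corollary~2.4]{BG17}.

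\begin{morton}
The Galois group of $\Phi_{c,I}$ is $W_I$, both over $\Q(c)$ and over $\Qb(c)$.
\end{morton}

Fix $n_0\geq2$ such that $r_{n_0}>2k$ and $r_n$ is strictly increasing for $n\geq n_0$. From now on $n\geq n_0$, so that $r_n\geq5$, and $I$ is a finite set of such integers. Let $T_n\subseteq(\Z/n\Z)^{r_n}$ be the group of vectors with coordinate sum zero, and put
\[
N_n=T_n\rtimes A_{r_n}\qquad\text{and}\qquad N_I=\prod_{n\in I}N_n.
\]
For $n\in I$, the group $N_n$ is normal in $W_I$, and $W_I/N_I$ is abelian.

\begin{lemma}\label{groups}
Let $n\in I$, and let $K$ be a subgroup of $W_I$.
\begin{enumerate}
\item If $[W_I:K]\leq2k$, then $K\supseteq N_n$.
\item If $K$ is normalized by $N_n$ and has nontrivial image in $S_{r_n}$, then $K\supseteq N_n$.
\item In any coset of $N_n$ in $W_n$, the proportion of elements having any prescribed number of fixed points is at most $1-\frac1{2n}$.
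\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_n$. We claim that every proper normal subgroup of $N_n$ lies in $T_n$. A normal subgroup not contained in $T_n$ maps onto the simple group $A_r$, so it contains the commutators $\pi(t)-t$ for all $\pi\in A_r$ and $t\in T_n$. Let $v_1,\dots,v_r$ be the standard basis vectors. Given $i\neq j$, take a $3$-cycle $\pi$ with $\pi(i)=j$, an index $l$ fixed by $\pi$, and $t=v_i-v_l$. Then $\pi(t)-t=v_j-v_i$. These vectors generate $T_n$, which proves the claim.

By the claim, each nontrivial quotient of $N_n$ has order at least $r!/2>(2k)!$. In (1), the action of $N_n$ on $W_I/K$ is therefore trivial, and $N_n\subseteq K$.

In (2), since $A_r$ has trivial centralizer in $S_r$, some commutator of an element of $K$ with an element of $N_n$ has nontrivial image in $S_r$. So the normal subgroup $K\cap N_n$ of $N_n$ is not contained in $T_n$, and it equals $N_n$.

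For (3), note that $N_n$ is transitive on the $nr$ points, and on the ordered pairs of points lying in different cycles. An element of $W_n$ that fixes a point fixes its cycle pointwise. So a random element of a coset of $N_n$ fixes a given cycle pointwise with probability $1/(nr)$, and two given cycles pointwise with probability $1/(n^2r(r-1))$. By inclusion-exclusion, the probability $q$ that it has a fixed point satisfies $\frac1n-\frac1{2n^2}\leq q\leq\frac1n$. Both $q$ and $1-q$ are then at most $1-\frac1{2n}$.
\end{proof}

The next proposition uses Siegel's Theorem to control integer specializations, which is a standard device; see for instance~\cite{Muller}. For $k=2$ and $n\in\{5,6,7,9\}$, Krumm~\cite{Krumm} proved that all but finitely many rational specializations of $\Phi_{c,n}$ have the full group $W_n$.

\begin{proposition}\label{special}
For any number field $L$, we have $\Gal(\Phi_{b,I}/L)\supseteq N_I$ for all but finitely many $b\in\Z$.
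\end{proposition}

\begin{proof}
Let $X\to\mathbb P^1$ be the cover of the $c$-line given by the splitting field of $\Phi_{c,I}$ over $L(c)$. By Morton's Theorem, $X$ is geometrically irreducible and the cover has group $W_I$.

We claim that its ramification indices over $c=\infty$ divide $k$. Substituting $c=-t^{-k}$ and $x_i=y_i/t$ turns the equations $f_c(x_i)=x_{i+1}$, for $i\in\Z/n\Z$, into
\[
y_i^k-1=t^{k-1}y_{i+1}.
\]
At $t=0$ this system has $k^n$ nonsingular solutions, which lift to $\Qb[[t]]$ by Hensel's lemma. So $f_c^n(x)-x$ splits over $\Qb((t))$ for every $n$, and the claim follows.

For $b\in\Z$, the polynomial $\Phi_{b,I}$ is separable. Its Galois group over $L$ is thus the decomposition group $K\subseteq W_I$ of a place of $X$ above $b$, and $X/K$ has an $L$-rational point above $b$. If the same $K$ occurs for infinitely many $b$, then $c$ has at most two poles on $X/K$ by Siegel's Theorem. Each has order at most $k$, so $[W_I:K]\leq2k$. Now apply Lemma~\ref{groups}(1).
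\end{proof}

To compare two parameters, we use the sign of the Galois action on the set of $n$-cycles. Over $\Q(c)$, this sign cuts out a field $\Q(c)\bigl(\sqrt{u_n\Delta_n(c)}\bigr)$, where $u_n\in\Q^\times$ and $\Delta_n\in\Q[c]$ is monic and squarefree. By Morton's Theorem, $\Delta_n$ is nonconstant. Its roots are branch points, so $\Phi_{c_0,n}$ has a multiple root whenever $\Delta_n(c_0)=0$. In particular, if $a\in\Z$, then $\Delta_n(a)\neq0$, and the sign of the action of $\G_\Q$ on the $n$-cycles of $f_a$ cuts out $\Q\bigl(\sqrt{u_n\Delta_n(a)}\bigr)$.

\begin{proposition}\label{independent}
Let $a,b\in\Z$. Suppose that $\Gal(\Phi_{a,I}/\Q)$ and $\Gal(\Phi_{b,I}/\Q)$ both contain $N_I$, and that $\Delta_n(a)\Delta_n(b)\notin\Q^{\times2}$ for every $n\in I$. Then $\Gal(\Phi_{b,I}/\Sigma_{a,I})\supseteq N_I$.
\end{proposition}

\begin{proof}
Suppose that $\Gal(\Phi_{b,I}/\Sigma_{a,I})$ does not contain $N_n$, where $n\in I$, and write $r=r_n$. Let $M_a$ and $M_b$ be the fields cut out by the actions of $\G_\Q$ on the $n$-cycles of $f_a$ and of $f_b$. Each has Galois group $A_r$ or $S_r$ over $\Q$. As $\Gal(\Phi_{b,I}/\Sigma_{a,I})$ is normal in $\Gal(\Phi_{b,I}/\Q)$, Lemma~\ref{groups}(2) shows that it has trivial image in $S_r$. That is, $M_b\subseteq\Sigma_{a,I}$.

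Put $G=\Gal(\Sigma_{a,I}/\Q)$ and $K=\Gal(\Sigma_{a,I}/M_b)$. Then $A_r$ is a composition factor of $G/K$. It is not one of $G/N_n$, whose composition factors are cyclic or of the form $A_{r_m}$ with $m\in I\setminus\{n\}$. So $K\not\supseteq N_n$, and Lemma~\ref{groups}(2) gives $M_a\subseteq M_b$. Since $A_r$ is not a quotient of $S_r$, we conclude that $M_a=M_b$. The largest abelian subextension of this field is both $\Q\bigl(\sqrt{u_n\Delta_n(a)}\bigr)$ and $\Q\bigl(\sqrt{u_n\Delta_n(b)}\bigr)$. Hence $\Delta_n(a)\Delta_n(b)$ is a square, a contradiction.
\end{proof}

It remains to show that $\Delta_n(a)\Delta_n(b)$ is seldom a square. The first assertion below is the well-known disjointness of branch loci that is also used in \cite{Morton,BG17}.

\begin{lemma}\label{deltas}
The polynomials $\Delta_n$ are pairwise coprime. If $k$ is odd, then $\Delta_n(-c)=\Delta_n(c)$.
\end{lemma}

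\begin{proof}
Suppose that $\Delta_n(c_0)=0$, and take a multiple root of $\Phi_{c_0,n}$, with period $m$ and multiplier $\lambda$. Then $\lambda^{n/m}=1$. By \cite[Theorem~4.5]{Silverman}, a root of $\Phi_{c_0,n}$ of period $m<n$ has multiplier of order exactly $n/m$. So in all cases, $n$ is $m$ times the order of $\lambda$. By Fatou's theorem \cite[\S10]{Milnor}, every cycle whose multiplier is a root of unity attracts a critical point. As $0$ is the only finite critical point of $f_{c_0}$, there is only one such cycle. Hence $c_0$ determines $n$.

Now let $k$ be odd, and extend $c\mapsto-c$ to an automorphism $\iota$ of $\overline{\Q(c)}$. Since $f_{-c}(-x)=-f_c(x)$, the map $\alpha\mapsto-\iota(\alpha)$ permutes the roots of $\Phi_{c,n}$ and commutes with $f_c$. So $\iota$ preserves the splitting field of $\Phi_{c,n}$ and induces an inner automorphism of $W_n$. It therefore preserves $\Q(c)\bigl(\sqrt{u_n\Delta_n(c)}\bigr)$, and the roots of $\Delta_n$ are stable under negation. As $\Delta_n(0)\neq0$, the polynomial $\Delta_n$ is even.
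\end{proof}

\begin{theorem}\label{nonsquare}
Let $k$ be odd. Let $(x_j,y_j)$ be a sequence in $\Z^2$ with $|x_j|,|y_j|\to\infty$ and $|x_j|\neq|y_j|$ for all $j$. Then only finitely many $n\geq n_0$ have the property that $\Delta_n(x_j)\Delta_n(y_j)\in\Q^{\times2}$ for all sufficiently large $j$.
\end{theorem}

\begin{proof}
Suppose that infinitely many $n$ have this property. By Lemma~\ref{deltas}, we can apply Theorem~\ref{rigidity} with $L=\Q$, $d=2$, $e_i=1$, and $F_i=G_i$ running through the corresponding $\Delta_n$. We obtain indices $n\neq n'$, constants $\lambda,\lambda'\in\Q^\times$, and an infinite set $J$ such that
\[
\Delta_n(x_j)=\lambda\Delta_n(y_j)\quad\text{and}\quad\Delta_{n'}(x_j)=\lambda'\Delta_{n'}(y_j)\qquad\text{for all }j\in J.
\]
Here $\lambda>0$, because $\Delta_n$ has even degree.

The image $Z$ of $t\mapsto(\Delta_n(t),\Delta_{n'}(t))$ is a closed irreducible curve in $\C^2$. The map $(u,v)\mapsto(\lambda u,\lambda'v)$ sends infinitely many points of $Z$ into $Z$, so it preserves $Z$. Multiplication by $\lambda$ therefore preserves the set $\{\Delta_n(t)\mid\Delta_{n'}(t)=0\}$, which is finite, nonempty, and does not contain $0$. Hence $\lambda=1$. But $\Delta_n$ is even, and strictly increasing for large real arguments. So $|x_j|=|y_j|$ for all large $j\in J$, a contradiction.
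\end{proof}

\section{Applying the Chebotarev Density Theorem}\label{density}

We use Chebotarev's theorem in the following form; see~\cite{SL}.

\begin{cheb}
Let $E\subseteq\G_\Q$ be open, closed, and stable under conjugation. Then the primes $p$ whose Frobenius elements $\sigma_p$ lie in $E$ have natural density $\vol(E)$.
\end{cheb}

Recall also that a monic polynomial $P\in\Z[x]$ has exactly $\fix(\sigma_p,P)$ distinct roots in $\F_p$, for all but finitely many $p$. We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix distinct $a,b\in\M$ and a divisor $d>1$ of $k$. It suffices to show that
\[
\mathcal I_d=\{p\in\mathcal I(a,b)\mid\gcd(k,p-1)=d\}
\]
has density zero. Let $p\in\mathcal I_d$. In $\Gamma_{a,p}$, the vertex $a$ has the single preimage $0$, while every other vertex has in-degree $0$ or $d$. The same holds for $b$ in $\Gamma_{b,p}$. So an isomorphism $\Gamma_{a,p}\to\Gamma_{b,p}$ sends $a_n$ to $b_n$ for every $n\geq0$.

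Suppose that one of the two critical orbits is finite. By Lemma~\ref{orbits}(1), the orbits have different cardinalities, and then so do their reductions modulo any large prime. In this case $\mathcal I_d$ is finite.

Suppose instead that both orbits are infinite. For $p\in\mathcal I_d$, the polynomials $\Psi_{a,n}$ and $\Psi_{b,n}$ have equally many roots in $\F_p$. Define $E_\nu$ in the same way as the set $E$ of Theorem~\ref{null}, but imposing the equalities only for $2\leq n\leq\nu$. Then $E_\nu$ is open, closed, and stable under conjugation, and $\sigma_p\in E_\nu$ for all but finitely many $p\in\mathcal I_d$. By the Chebotarev Density Theorem, $\overline\delta(\mathcal I_d)\leq\vol(E_\nu)$. The sets $E_\nu$ decrease to $E$, so $\vol(E_\nu)\to0$ by Theorem~\ref{null}.

Finally, if $k$ is even, then every set is admissible and $\gcd(k,p-1)>1$ for every odd $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
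By Theorem~\ref{main}, we may assume that $k$ is odd. We first show that for $a,b\in\Z$ and any finite set $I$ of integers $n\geq n_0$,
\begin{equation}\label{bound}
\Gal(\Phi_{b,I}/\Sigma_{a,I})\supseteq N_I\qquad\text{implies}\qquad\overline\delta\bigl(\mathcal I(a,b)\bigr)\leq\prod_{n\in I}\Bigl(1-\frac1{2n}\Bigr).
\end{equation}
For $n\in I$ and large $p$, the polynomial $f_a^n(x)-x$ is separable mod $p$, so $\Gamma_{a,p}$ has exactly $\fix(\sigma_p,\Phi_{a,n})$ points of period $n$. The same holds for $b$. So for large $p\in\mathcal I(a,b)$, the element $\sigma=\sigma_p$ satisfies
\[
\fix(\sigma,\Phi_{a,n})=\fix(\sigma,\Phi_{b,n})\qquad\text{for all }n\in I.
\]
By hypothesis, the group $\Gal(\Phi_{a,I}\Phi_{b,I}/\Q)\subseteq W_I\times W_I$ is a union of cosets of $1\times N_I$. On each such coset the left sides are constant, while the components acting on the roots of the $\Phi_{b,n}$ range independently over cosets of the $N_n$. Now \eqref{bound} follows from Lemma~\ref{groups}(3) and the Chebotarev Density Theorem.

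Suppose that the first assertion of the theorem fails. Then there are distinct pairs $(x_j,y_j)\in\Z^2$ with $|x_j|<|y_j|$ and $\overline\delta(\mathcal I(x_j,y_j))\geq\epsilon$ for all $j\geq1$. Necessarily $|y_j|\to\infty$. After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item The sequence $x_j$ is constant, say $x_j=a$. Since $\sum1/n$ diverges, we can choose $I$ so that the product in \eqref{bound} is less than $\epsilon$. By Proposition~\ref{special} with $L=\Sigma_{a,I}$, the pair $(x_j,y_j)$ satisfies the hypothesis of \eqref{bound} for large $j$. This is a contradiction.
\item We have $|x_j|\to\infty$. By a diagonal argument, we may assume that for each $n\geq n_0$, the number $\Delta_n(x_j)\Delta_n(y_j)$ is either a square for all large $j$ or a nonsquare for all large $j$. By Theorem~\ref{nonsquare}, all but finitely many $n$ are of the second kind. Choose a finite set $I$ of such $n$ for which the product in \eqref{bound} is less than $\epsilon$. By Proposition~\ref{special} with $L=\Q$ and Proposition~\ref{independent}, the pair $(x_j,y_j)$ satisfies the hypothesis of \eqref{bound} for large $j$. This is again a contradiction.
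\end{itemize}

For the second assertion, choose $B$ so that $[-B,B]^2$ contains the finitely many exceptional pairs for $\epsilon/M^2$. If $\M$ is as in the statement, then the complement of $\mathcal D(\M)$ is a union of $\binom M2$ sets $\mathcal I(a,b)$, each of upper density less than $\epsilon/M^2$.
\end{proof}

\begin{remark}\label{open}
For odd $k$ and a fixed pair with $|a|\neq|b|$, we leave open whether the primes in $\mathcal I(a,b)$ with $\gcd(k,p-1)=1$ have density zero. No finite set $I$ of periods can show this. Indeed, the separability noted in Section~\ref{dynatomic} shows that $\Sigma_{a,I}\Sigma_{b,I}$ is unramified at the primes dividing $k$, so it meets $\Q(\mu_k)$ only in $\Q$. A positive proportion of the primes $p\equiv-1\pmod k$ therefore split completely in it. For all large such $p$, both graphs have $r_n$ cycles of length $n$ for each $n\in I$. An argument by short cycles would thus need information about $\Gal(\Phi_{a,n}/\Q)$ for one integer $a$ and infinitely many $n$, which Proposition~\ref{special} does not supply.
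\end{remark}

\end{document}
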